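\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}

\begin{document}
\title[Smooth solutions to the Schr\"odinger flow]{A short proof of the existence of smooth solutions to the Schr\"odinger flow from bounded domains into $\Sph$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of two theorems of B. Chen and Y.D. Wang on the Schr\"odinger flow into $\Sph$ with Neumann boundary condition. The first is the local existence and uniqueness of very regular or smooth solutions on a smooth bounded domain of dimension at most three, under the necessary compatibility conditions. The second is global existence in dimension one. We replace the parabolic approximation by an ordinary differential equation in $H^3$, which is solvable without higher compatibility conditions. One integral inequality then gives the uniform estimates of all orders.
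\end{abstract}

\maketitle

\section{Introduction}
Let $\Om\subset\Real^m$, $m=1,2,3$, be a smooth bounded domain with outer unit normal $\nu$. The subject of this paper is the initial-Neumann boundary value problem
\begin{equation}\label{S-eq}
\begin{cases}
\p_tu=u\times\De u,\quad\quad&(x,t)\in\Om\times\Real^+,\\[1ex]
\p_\nu u=0,&(x,t)\in\p\Om\times\Real^+,\\[1ex]
u(x,0)=u_0:\Om\to\Sph.
\end{cases}
\end{equation}
Chen and Wang \cite{CW2} proved that it has very regular, and even smooth, local solutions. Our aim is to derive their theorems directly from the elliptic theory of the Neumann Laplacian and Picard's theorem.

\subsection{Background}
The equation in \eqref{S-eq} is the undamped Landau--Lifshitz equation, or the Schr\"odinger flow into $\Sph$. When there is no boundary, local regular solutions were constructed by Sulem, Sulem and Bardos \cite{SSB}, and for K\"ahler targets by Ding and Wang \cite{DW}. For the damped equation on a bounded domain, Carbou and Fabrie \cite{CF} obtained regular solutions, and Carbou and Jizzini \cite{CJ} very regular ones.

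Chen and Wang treated \eqref{S-eq} in three papers. In \cite{CW1} they obtained $H^3$ solutions as limits of solutions of
\begin{equation}\label{LLG}
\p_tu=\ep\tau(u)+u\times\De u,\qquad \tau(u)=\De u+|\n u|^2u.
\end{equation}
In \cite{CW2} they combined this with the higher regularity theory for \eqref{LLG} to reach $H^5$ and then $H^{2k+1}$. There $u_0$ must be compatible with \eqref{LLG} for every $\ep$, which leads to extra hypotheses. In \cite{CW3} they removed these hypotheses. That proof starts from the $H^5$ solution of \cite{CW2} and uses a further parabolic and Galerkin approximation for each covariant time derivative.

\subsection{Main results on local regular solutions}
The time derivatives of a regular solution at $t=0$ are given by
\begin{equation}\label{V}
V_0=u_0,\qquad V_{l+1}=\sum_{j=0}^l\binom lj V_{l-j}\times\De V_j.
\end{equation}
Following \cite{CW2}, we call
\begin{equation}\label{cc}
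\p_\nu V_j|_{\p\Om}=0\qquad\text{for }0\leq j\leq k-1
\end{equation}
the compatibility condition of order $k-1$. It is necessary for the regularity \eqref{reg} below.

\begin{thm}\label{thm1}
Let $k\geq2$ and let $u_0\in H^{2k+1}(\Om,\Sph)$ satisfy \eqref{cc}. There is a time $T_1>0$, depending only on $\Om$ and an upper bound for $\norm{u_0}_{H^5}$, such that \eqref{S-eq} has a solution $u:\Om\times[0,T_1]\to\Sph$ with
\begin{equation}\label{reg}
\p_t^iu\in L^\infty([0,T_1],H^{2k+1-2i}(\Om)),\qquad 0\leq i\leq k.
\end{equation}
It is the only solution in $L^\infty([0,T_1],H^3(\Om))$. If $u_0\in C^\infty(\bar\Om)$ satisfies \eqref{cc} for every $k$, then $u\in C^\infty(\bar\Om\times[0,T_1])$.
\end{thm}

By Proposition \ref{prop-cc}, this contains Theorems 1.1, 1.2 and 1.4 of \cite{CW2}. In the present generality the statement is the main theorem of \cite{CW3}, so only the proof is new.

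Put $\La=1-\De$, so that the flow reads $\p_tu=\La u\times u$. We approximate it by
\begin{equation}\label{app}
\p_tu=\La z\times u,\qquad z=u+\ep\,\p_t(u-U),\qquad U(t)=\sum_{j=0}^{k-1}\frac{t^j}{j!}V_j,
\end{equation}
with the same initial and boundary conditions. This has three advantages.
\begin{itemize}
\item[$(1)$] Equation \eqref{app} is a linear elliptic equation for $\p_tu$, and solving it gives an ordinary differential equation in $H^3$. The solutions are therefore $C^\infty$ in time and may be differentiated freely. No parabolic theory or Galerkin scheme is needed.
\item[$(2)$] The term $U$ makes the initial time derivatives of order less than $k$ equal to the $V_j$. Thus we never compare the compatibility conditions of two different equations.
\item[$(3)$] All the uniform bounds follow from the single inequality \eqref{key}, which involves only $H^1$ and $H^3$ norms. No earlier $H^3$ or $H^5$ existence theorem is used.
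\end{itemize}

Several ingredients have earlier sources. From \cite{CW1,CW2} we take the plan of estimating time derivatives, testing with their Laplacians, and recovering space derivatives by solving the equation for $\De u$. A term $u\times\De\p_tu$ is known in micromagnetics as exchange dissipation \cite{BPV,P}. The linear problem for $\p_tu$ resembles one step of Alouges' tangent plane scheme \cite{A}; with frozen coefficients it is a Yosida approximation. Subtracting a function with the right initial derivatives inside a regularizing term is a device from hyperbolic boundary value problems, see Schochet \cite{S}.

\subsection{Global smooth solutions in dimension one}
Theorem \ref{thm1} and a conservation law from \cite{SSB} give the following result, which contains Theorem 1.6 of \cite{CW2}. This deduction is a condensed form of the one in \cite{CW2}.

\begin{thm}\label{thm2}
Let $\Om=(0,1)$ and let $u_0\in C^\infty([0,1],\Sph)$ satisfy \eqref{cc} for every $k$. Then \eqref{S-eq} has a unique smooth solution on $[0,1]\times[0,\infty)$.
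\end{thm}

Section \ref{s:pre} lists the standard facts that we use, and Section \ref{s:cc} relates \eqref{cc} to the hypotheses of \cite{CW2}. The approximate solutions are constructed and estimated in Section \ref{s:app}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s:loc} and \ref{s:glob}.

\section{Preliminary}\label{s:pre}
For an integer $s\geq0$, let $\norm{\cdot}_s$ be the usual norm of $H^s=H^s(\Om)$. We write
\[(f,g)_1=\int_\Om(f\cdot g+\n f\cdot\n g)\,dx,\qquad H^s_N=\{f\in H^s:\p_\nu f|_{\p\Om}=0\}\quad(s\geq2).\]
Besides the Sobolev and Rellich embeddings, we use the following classical facts, see \cite{AF,T}. The product estimate holds because $m\leq3$.
\begin{gather}
\La:H^{s+2}_N\to H^s\ \text{ is an isomorphism},\label{ell}\\
\norm{fg}_s\leq C\norm{f}_s\norm{g}_{\max\{s,2\}},\label{prod}\\
\norm{f}_2^2\leq C\norm{f}_1\norm{f}_3.\label{interp}
\end{gather}

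Let $a,f\in H^3_N$ be $\Real^3$-valued. Green's formula gives the basic cancellation
\begin{equation}\label{skew}
(\La f\times a,f)_1=\int_\Om(\La f\times a)\cdot\La f\,dx=0.
\end{equation}
By the product rule and \eqref{prod},
\begin{equation}\label{B}
B(a,f):=a\cdot\La f-\La(a\cdot f)=2\n a\cdot\n f+\De a\cdot f,\qquad\norm{B(a,f)}_1\leq C\norm{a}_3\norm{f}_2.
\end{equation}
Finally, if $|u|=1$ and $\p_tu=h\times u$, then $h=u\times\p_tu+(u\cdot h)u$. Since $u\cdot\La u=1+|\n u|^2$, this can be written as
\begin{equation}\label{inv}
h=G+\big(u\cdot(h-\La u)\big)u,\qquad G:=u\times\p_tu+(1+|\n u|^2)u.
\end{equation}
In particular, $\La u=G$ for solutions of \eqref{S-eq}.

\section{Compatibility conditions}\label{s:cc}
Induction in \eqref{V}, using \eqref{prod}, bounds $\norm{V_j}_{2l+1-2j}$ in terms of $\norm{u_0}_{2l+1}$ for $0\leq j\leq l$. Under the hypotheses of Theorem \ref{thm1} we thus have
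\[V_0,\dots,V_{k-1}\in H^3_N,\qquad V_k\in H^1.\]
Since $\sum_j\binom ljV_j\times V_{l-j}=0$ by antisymmetry, \eqref{V} is the same as
\begin{equation}\label{V'}
V_{l+1}=\sum_{j=0}^l\binom lj\La V_j\times V_{l-j}.
\end{equation}

The next proposition lists the hypotheses used in \cite{CW2}. Here $\tilde\n$ is the pull-back connection on $u_0^*T\Sph$, that is, $\tilde\n_iY=\p_iY+(Y\cdot\p_iu_0)u_0$, and $\tilde\n_x^nu_0$ means $\tilde\n_x^{n-1}\p_xu_0$.

\begin{prop}\label{prop-cc}
Let $u_0\in H^{2k+1}(\Om,\Sph)$. Each of the following conditions on $\p\Om$ implies \eqref{cc}:
\begin{itemize}
\item[$(1)$] $k=2$, $\p_\nu u_0=0$ and $\tilde\n_\nu\tau(u_0)=0$;
\item[$(2)$] $CC(k-1)$: $\p_\nu\p^\alpha u_0=0$ for all $|\alpha|\leq2k-2$;
\item[$(3)$] $\widetilde{CC}(k-1)$: $m=1$ and $\tilde\n_x^{2j+1}u_0=0$ for $0\leq j\leq k-1$.
\end{itemize}
\end{prop}
\begin{proof}
As $u_0\in C^{2k-1}(\bar\Om)$, all these boundary values are classical. In case (1), $V_1=u_0\times\tau(u_0)$, so $\p_\nu V_1=u_0\times\tilde\n_\nu\tau(u_0)=0$.

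By \eqref{V}, $V_j$ is a constant coefficient polynomial in $u_0$ and its derivatives, and each monomial carries exactly $2j$ derivatives. The product rule now settles case (2).

In case (3), $\tilde\n_x^nu_0-\p_x^nu_0$ is a polynomial in $u_0,\dots,\p_x^{n-1}u_0$ whose monomials carry exactly $n$ derivatives. For odd $n$, each of them has a factor of odd order. By induction, $\p_x^nu_0=0$ on $\p\Om$ for all odd $n\leq2k-1$. Every monomial of $\p_xV_j$, $j\leq k-1$, contains such a factor.
\end{proof}

\section{Approximate solutions and uniform estimates}\label{s:app}
Fix $k$ and $u_0$ as in Theorem \ref{thm1}. The polynomial $U$ in \eqref{app} takes values in $H^3_N$. Throughout, $\ep\in(0,1)$ is so small that
\begin{equation}\label{U}
\ep\norm{\p_t^jU(t)}_3^2\leq1\qquad\text{for all }j\geq0\text{ and }0\leq t\leq1.
\end{equation}

\subsection{The approximate equation}
\begin{lem}\label{lem-ode}
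Equation \eqref{app} has a solution $u\in C^\infty([0,T_\ep),H^3_N)$, $T_\ep>0$, with $u(0)=u_0$ and $|u|=1$, such that either $T_\ep=\infty$ or $\norm{\p_tu}_3$ is unbounded on $[0,T_\ep)$.
\end{lem}
\begin{proof}
For $a\in H^3_N$ define $M_a:H^3_N\to H^1$ by
\[M_af=\ep\La f-\ep B(a,f)a-a\times f.\]
This operator depends polynomially on $a$. By \eqref{B}, $M_a-\ep\La$ is bounded from $H^2$ to $H^1$, hence compact on $H^3_N$. So $M_a$ is Fredholm of index zero. Now let $|a|=1$. Then $a\cdot M_af=\ep\La(a\cdot f)$ and $a\cdot f\in H^3_N$, so by \eqref{ell}
\begin{equation}\label{tang}
a\cdot M_af=0\quad\Longrightarrow\quad a\cdot f=0.
\end{equation}
If $M_af=0$, it follows that $0=\int_\Om M_af\cdot f\,dx=\ep\norm{f}_1^2$. Thus $M_a$ is invertible.

Let $O=\{y\in H^3_N:\norm{|y|^2-1}_3<\delta\}$. For small $\delta$, the binomial series in the algebra $H^3$ shows that $y\mapsto y/|y|$ is a smooth map from $O$ to $H^3_N$. Hence
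\[X(t,y)=M_a^{-1}\big(a\times(a\times\La b)\big),\qquad a=y/|y|,\quad b=a-\ep\p_tU(t),\]
is a smooth map from $\Real\times O$ to $H^3_N$, and $X\cdot y=0$ by \eqref{tang}. Taking the cross product of $M_aX=a\times(a\times\La b)$ with $a$, we get $\ep\La X\times a-X=-\La b\times a$, that is,
\begin{equation}\label{X}
X=\La(b+\ep X)\times a.
\end{equation}

Let $u$ be the maximal solution of $\p_tu=X(t,u)$, $u(0)=u_0$, given by Picard's theorem. It is smooth in $t$, and $|u|=1$ because $u\cdot\p_tu=0$. So \eqref{X} is \eqref{app}. If $T_\ep<\infty$ and $\norm{\p_tu}_3$ were bounded, $u(t)$ would converge in $H^3_N$ to an $\Sph$-valued map as $t\to T_\ep$. The limit lies in $O$, which contradicts maximality.
\end{proof}

We write $w_j=\p_t^ju$, and $z_j,U_j,G_j,E_j$ for the $j$-th time derivatives of $z,U,G$ and of the function $E$ defined below. Differentiating \eqref{app} $l$ times gives
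\begin{equation}\label{eq-w}
w_{l+1}=\La z_l\times u+R_l,\qquad R_l=\sum_{j=0}^{l-1}\binom lj\La z_j\times w_{l-j},\qquad z_l=w_l+\ep(w_{l+1}-U_{l+1}).
\end{equation}
Since $u\cdot w_1=0$, we have $u\cdot\La w_1=B(u,w_1)$. Hence \eqref{inv} with $h=\La z$ becomes
\begin{equation}\label{eq-z}
\La z=G+\ep E,\qquad E=\big(B(u,w_1)-u\cdot\La U_1\big)u.
\end{equation}

\begin{lem}\label{lem-init}
We have $w_j(0)=V_j$ for $0\leq j<k$, and $\norm{w_k(0)}_1\leq\norm{V_k}_1$.
\end{lem}
\begin{proof}
Suppose that $0\leq l<k$ and $w_j(0)=V_j$ for $j\leq l$. Put $d=w_{l+1}(0)-U_{l+1}(0)\in H^3_N$. Then $z_j(0)=V_j$ for $j<l$, and $z_l(0)=V_l+\ep d$. By \eqref{eq-w} and \eqref{V'}, $w_{l+1}(0)-V_{l+1}=\ep\La d\times u_0$. So \eqref{skew} gives
\[(w_{l+1}(0)-V_{l+1},d)_1=0.\]
If $l+1<k$, then $U_{l+1}(0)=V_{l+1}$, so $d=0$ and the induction continues. If $l+1=k$, then $d=w_k(0)$ and $\norm{d}_1^2=(V_k,d)_1$.
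\end{proof}

\subsection{Uniform estimates}
From now on $t\leq1$ and $t<T_\ep$. For $1\leq l\leq k$ set
\[N_l(t)=\sup_{[0,t]}\Big(1+\norm{w_l}_1+\sum_{j=0}^{l-1}\norm{w_j}_3\Big).\]
These functions are continuous, and nondecreasing in both $t$ and $l$. With constants depending only on $\Om$ and $j$, we have
\begin{equation}\label{G}
\norm{G}_2\leq CN_2^3,\qquad\norm{G_j}_1\leq CN_j^3\big(1+\norm{w_{j+1}}_1+\norm{w_j}_2\big)\quad(1\leq j<k).
\end{equation}
The first bound holds because $H^2$ is an algebra. For the second, $G_j$ is a linear combination of
\[w_j,\qquad u\times w_{j+1},\qquad w_p\times w_q\quad(1\leq p,q\leq j),\qquad(\n w_p\cdot\n w_q)w_r\quad(p+q+r=j).\]
In each product, apply \eqref{prod} with one factor of largest index in $H^1$ and the others in $H^2$. In the cubic terms the other indices are less than $j$, so those factors are bounded by $CN_j$.

We first show that the terms containing $E$ are negligible.

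\begin{lem}\label{lem-err}
For every $K$ there is $\ep_K>0$, depending also on $\Om$, $k$ and $u_0$, such that if $\ep<\ep_K$ and $N_k(t)\leq K$, then on $[0,t]$
\begin{equation}\label{err}
\ep\norm{E_j}_1+\ep\norm{E\times w_{j+1}}_1\leq1\qquad\text{for }0\leq j<k.
\end{equation}
\end{lem}
\begin{proof}
The function $E_j$ is a linear combination of the terms $\big(B(w_p,w_{q+1})-w_p\cdot\La U_{q+1}\big)w_r$ with $p+q+r=j$. As $k\geq2$, \eqref{prod} and \eqref{B} give
\[\norm{E}_1\leq C_K,\qquad\norm{E_j}_1+\norm{E\times w_{j+1}}_1\leq C_K(1+\norm{w_k}_2)\quad(j<k).\]
Since $U_k=0$, \eqref{eq-z} gives $\ep\La w_k=G_{k-1}+\ep E_{k-1}-\La w_{k-1}$. By \eqref{interp}, \eqref{ell} and \eqref{G},
\[\ep\norm{w_k}_2^2\leq C_K\,\ep\norm{w_k}_3\leq C_K(1+\ep\norm{w_k}_2).\]
Hence $\norm{w_k}_2\leq C_K\ep^{-1/2}$, and the left side of \eqref{err} is at most $C_K\ep^{1/2}$.
\end{proof}

\begin{lem}\label{lem-key}
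Suppose that \eqref{err} holds on $[0,t]$. Let $2\leq l\leq k$ and $l'=\max\{2,l-1\}$. Then
\begin{equation}\label{key}
N_l(t)^2\leq CN_{l-1}(t)^{14}\Big(1+\int_0^tN_{l'}^8N_l^2\,ds\Big),
\end{equation}
where $C$ depends only on $\Om$, $l$ and an upper bound for $\norm{u_0}_{2l+1}$.
\end{lem}
\begin{proof}
Put $W=\sup_{[0,t]}\norm{w_l}_1$.

\medskip
\noindent\emph{Step 1: Elliptic estimate.} By \eqref{ell}, \eqref{eq-z}, \eqref{G} and \eqref{err},
\begin{equation}\label{z}
\norm{z_j}_3\leq CN_j^3\big(1+\norm{w_{j+1}}_1+\norm{w_j}_2\big)\leq CN_j^3N_{j+1}\qquad(1\leq j<l).
\end{equation}
Solving $(1+\ep\p_t)w_{l-1}=z_{l-1}+\ep U_l$, we find
\[w_{l-1}(s)=e^{-s/\ep}V_{l-1}+\frac1\ep\int_0^se^{-(s-r)/\ep}(z_{l-1}+\ep U_l)(r)\,dr.\]
With \eqref{U}, this gives $\sup_{[0,t]}\norm{w_{l-1}}_3\leq C+\sup_{[0,t]}\norm{z_{l-1}}_3$. The first inequality in \eqref{z} and \eqref{interp} now yield, at time $t$,
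\[N_l\leq N_{l-1}+W+\sup_{[0,t]}\norm{w_{l-1}}_3\leq CN_{l-1}^3\big(1+W+N_{l-1}^{1/2}N_l^{1/2}\big).\]
By Young's inequality,
\begin{equation}\label{step1}
N_l(t)\leq CN_{l-1}(t)^7(1+W).
\end{equation}

\medskip
\noindent\emph{Step 2: Energy estimate.} The term $j=0$ of $R_l$ is $G\times w_l+\ep E\times w_l$. By \eqref{G} and \eqref{err}, its $H^1$ norm is at most $CN_2^3N_l$. For $1\leq j<l$, \eqref{z} gives
\[\norm{\La z_j\times w_{l-j}}_1\leq C\norm{z_j}_3\norm{w_{l-j}}_2\leq CN_j^3N_{j+1}N_{l-j+1}.\]
The indices $j+1$ and $l-j+1$ are at most $l$ and have sum $l+2$, so the smaller one is at most $l'$. Hence $\norm{R_l}_1\leq CN_{l'}^4N_l$.

By \eqref{eq-w} and \eqref{skew}, $(w_{l+1}-R_l,z_l)_1=0$. Using $-(f,g)_1\leq\frac14\norm{f-g}_1^2$ and \eqref{U}, we obtain
\begin{align*}
\frac12\frac{d}{dt}\norm{w_l}_1^2&=(R_l,w_l)_1-\ep(w_{l+1}-R_l,\,w_{l+1}-U_{l+1})_1\\
&\leq(R_l,w_l)_1+\frac\ep4\norm{R_l-U_{l+1}}_1^2\leq CN_{l'}^8N_l^2.
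\end{align*}
By Lemma \ref{lem-init}, $W^2\leq\norm{V_l}_1^2+C\int_0^tN_{l'}^8N_l^2\,ds$. Inserting this in \eqref{step1} proves \eqref{key}.
\end{proof}

\begin{prop}\label{prop-unif}
There are $T_1\in(0,1)$, depending only on $\Om$ and an upper bound for $\norm{u_0}_5$, and $K<\infty$, such that $T_\ep>T_1$ and $N_k(T_1)\leq K$ for all small $\ep$.
\end{prop}
\begin{proof}
Suppose first that \eqref{err} holds on $[0,t]$. Integration in time gives $N_1(s)\leq N_1(0)+sN_2(s)$. So \eqref{key} with $l=2$ implies
\[N_2(s)^2\leq A\big(1+sN_2(s)^{10}\big)^{15}\qquad(0\leq s\leq t),\]
where $A\geq1$ depends only on $\Om$ and the bound for $\norm{u_0}_5$. Set $T_1=(2^{16}A)^{-5}$ and let $t\leq T_1$. Whenever $sN_2(s)^{10}\leq1$, we get $N_2(s)^2\leq2^{15}A$, and so $sN_2(s)^{10}\leq2^{-5}$. By continuity, $N_2(t)^2\leq2^{15}A$. For $l\geq3$ we have $l'=l-1$, so \eqref{key} is linear in $N_l^2$. Gronwall's inequality, applied successively for $l=3,\dots,k$, gives $N_k(t)\leq K$ with $K$ independent of $\ep$ and $t$.

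By Lemma \ref{lem-init} we may enlarge $K$ so that $N_k(0)\leq K$ for all $\ep$. Now let $\ep<\ep_{K+1}$ and $t\in[0,T_1]\cap[0,T_\ep)$. By Lemma \ref{lem-err} and the previous paragraph, $N_k(t)\leq K+1$ implies $N_k(t)\leq K$. By continuity, $N_k\leq K$ on the whole of this interval. Since $\norm{\p_tu}_3\leq N_k$, Lemma \ref{lem-ode} shows that $T_\ep>T_1$.
\end{proof}

\section{Very regular local solutions}\label{s:loc}
\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
\emph{Step 1: Existence.} Denote the functions of Section \ref{s:app} by $u^\ep$ and $z^\ep$. By Proposition \ref{prop-unif}, $u^\ep$ and $\p_tu^\ep$ are uniformly bounded in $H^3_N$ on $[0,T_1]$. In particular, $z^\ep-u^\ep\to0$ uniformly in $H^3$. By the Arzel\`a--Ascoli theorem, $u^\ep$ and $z^\ep$ converge in $C([0,T_1],H^2_N)$ to a map $u$ along some sequence $\ep\to0$. Passing to the limit in \eqref{app}, we see that $|u|=1$ and that $u$ solves \eqref{S-eq}. By weak-$*$ compactness, its derivatives $w_j=\p_t^ju$ satisfy
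\begin{equation}\label{lim}
w_j\in L^\infty([0,T_1],H^3_N)\quad(j<k),\qquad w_k\in L^\infty([0,T_1],H^1).
\end{equation}

\medskip
\noindent\emph{Step 2: Regularity.} We show by induction on $s$ that $w_j\in L^\infty([0,T_1],H^s)$ whenever $2j+s\leq2k+1$. For $s\leq3$ this is \eqref{lim}. Suppose it holds up to some $s\geq3$, and let $2j+s+1\leq2k+1$. Then $w_0,\dots,w_{j+1}$ and $\n w_0,\dots,\n w_j$ are bounded in the algebra $H^{s-1}$. So is $\La w_j=G_j$, which is a polynomial in these functions. By \eqref{ell}, $w_j$ is bounded in $H^{s+1}$. This proves \eqref{reg}.

\medskip
\noindent\emph{Step 3: Uniqueness and smoothness.} Let $\tilde u\in L^\infty([0,T_1],H^3_N)$ be another solution, and put $d=\tilde u-u$. Then $\p_td=\La d\times\tilde u+\La u\times d$ is bounded in $H^1$. By \eqref{skew} and \eqref{prod},
\[\frac12\frac{d}{dt}\norm{d}_1^2=(\La u\times d,d)_1\leq C\norm{u}_4\norm{d}_1^2.\]
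As $d(0)=0$, we get $d=0$. Thus neither $T_1$ nor $u$ depends on $k$. If the hypotheses hold for every $k$, so does \eqref{reg}, and $u\in C^\infty(\bar\Om\times[0,T_1])$ by Sobolev embedding.
\end{proof}

\section{Global existence for the 1-dimensional Schr\"odinger flow}\label{s:glob}
\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Theorem \ref{thm1} gives a unique maximal smooth solution $u$ on $[0,1]\times[0,T)$. Suppose that $T<\infty$. For $t<T$, the recursion \eqref{V} started from $u(t)$ produces the functions $w_j(t)=\p_t^ju(t)$, which satisfy the Neumann condition. So $u(t)$ satisfies \eqref{cc} for every $k$. It is therefore enough to bound $\norm{u}_5$ on $[0,T)$, since Theorem \ref{thm1} then extends $u$ beyond $T$. We write $v=\p_tu$, and use that $H^1(0,1)$ is an algebra.

\medskip
\noindent\emph{Step 1: $H^2$-estimate.} By \eqref{skew}, $\norm{u}_1$ is constant. We have $u_x\times v=(u_x\cdot u_{xx})u$, $u\cdot v_x=-u_x\cdot v$ and $u_{xx}\cdot v=0$. Integration by parts therefore gives
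\begin{align*}
\frac{d}{dt}\int_0^1|v|^2dx&=2\int_0^1(u\times v_{xx})\cdot v\,dx=2\int_0^1(u_x\times v)\cdot v_x\,dx\\
&=-\int_0^1(|u_x|^2)_x\,u_x\cdot v\,dx=\int_0^1|u_x|^2\,u_x\cdot v_x\,dx=\frac14\frac{d}{dt}\int_0^1|u_x|^4dx.
\end{align*}
Since $|u_{xx}|^2=|v|^2+|u_x|^4$ and $\norm{u_x}_{L^\infty}^2\leq2\norm{u_x}_0\norm{u_{xx}}_0$, it follows that $\norm{u_{xx}}_0^2\leq C+C\norm{u_{xx}}_0$. So $\norm{u}_2$ and $\norm{v}_0$ are bounded.

\medskip
\noindent\emph{Step 2: $H^3$-estimate.} From $\La u=G$ we get
\[\p_tv=\La v\times u-|v|^2u+(1+|u_x|^2)u\times v.\]
The last term has $H^1$ norm at most $C\norm{v}_1$. Using $u\cdot v_x=-u_x\cdot v$ again,
\[\big|(|v|^2u,v)_1\big|\leq3\int_0^1|u_x||v|^2|v_x|\,dx\leq C\norm{v}_{L^\infty}\norm{v}_0\norm{v}_1\leq C\norm{v}_1^2.\]
By \eqref{skew} and Gronwall's inequality, $\norm{v}_1$ is bounded. Hence so is $\norm{u}_3\leq C\norm{G}_1$.

\medskip
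\noindent\emph{Step 3: $H^5$-estimate.} The identity $\La v=u\times w_2+2(u_x\cdot v_x)u+(1+|u_x|^2)v$ gives first $\norm{v}_2\leq C(1+\norm{w_2}_0)$ and then $\norm{v}_3\leq C(1+\norm{w_2}_1)$. Differentiating the flow twice and using \eqref{skew}, we obtain
\[\frac12\frac{d}{dt}\norm{w_2}_1^2=(2\La v\times v+\La u\times w_2,\,w_2)_1\leq C(1+\norm{w_2}_1^2).\]
Thus $\norm{w_2}_1$ and $\norm{v}_3$ are bounded. So, in turn, are $\norm{u}_4\leq C\norm{G}_2$ and $\norm{u}_5\leq C\norm{G}_3$. This contradicts the maximality of $T$.
\end{proof}

\end{document}
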